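\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsmath}
\def\d{{\mathrm{d}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\begin{document}

\title{Lorentz symmetry breaking as a non-perturbative regulator: The exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dispersion relation growing like $|\vec k|^z$ breaks Lorentz invariance and softens ultraviolet divergences. In $d+1$ dimensions, $z=d$ is known to make every Feynman diagram of a normal-ordered polynomial scalar theory finite. I determine exactly how much Lorentz symmetry breaking is needed beyond perturbation theory. For a polynomial of degree $N\geq4$ that is bounded below, and at any coupling strength, the correlation functions of the field and of its normal-ordered powers of degree less than $N$ are finite, uniformly in the volume, if and only if $z>d\,(1-2/N)$. Without normal ordering the corresponding condition is $z>d$. Above the threshold both cutoffs can be removed along subsequences, leaving a unitary, non-Gaussian quantum field theory. In 3+1 dimensions four spatial derivatives suffice for a quartic interaction, and six suffice for every stable polynomial.
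\end{abstract}

\maketitle

\section{Introduction}

Higher spatial derivatives improve the short-distance behaviour of a quantum field without introducing the ghosts that accompany higher time derivatives. The price is Lorentz invariance. Anselmi and Halat developed the renormalization theory of such models~\cite{Anselmi}, and Ho\v{r}ava applied the same mechanism to gravity~\cite{Horava}. Visser asked how much symmetry breaking makes a scalar theory finite~\cite{Visser}. For the polynomial model $P(\phi)^z_{d+1}$, with $2z$ spatial derivatives in $d+1$ dimensions, he found that all Feynman diagrams converge for $z=d$ after normal ordering, and for $z>d$ without it.

This leaves two questions open. The first is whether there is a theory behind the diagrams. Finite diagrams define only a formal power series, which supplies neither a Hilbert space nor any prediction at strong coupling. The second is how far the condition on $z$ can be relaxed. A divergent diagram cannot decide this, since the divergence might disappear on resummation.

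I answer both questions below, for every stable polynomial and without expanding in the couplings. If $P$ has degree $N$, the normal-ordered theory is finite precisely when $z>d\,(1-2/N)$. Sections~\ref{S:free}--\ref{S:degree} define the model and the meaning of ``finite''. Sections~\ref{S:enough} and~\ref{S:limit} prove sufficiency and construct the infinite-volume continuum theory, using a stochastic method that builds on work of Barashkov and Gubinelli~\cite{BG1,BG2}. Section~\ref{S:little} proves necessity, including the borderline case. The results are collected in section~\ref{S:results} and compared with earlier work in section~\ref{S:earlier}.

\section{Free Lagrangian}
\label{S:free}

Work in imaginary time, with $x=(t,\vec x)$ and $p=(\omega,\vec k)$. Let $d\geq1$, let $z>0$ be real, and take
\begin{equation}
S_{\rm free}=\frac12\int\left\{\dot\phi^2+\phi\,W(-i\vec\nabla)\,\phi\right\}\d t\,\d^dx .
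\end{equation}
The function $W$ is smooth, depends only on $|\vec k|$, and for all multi-indices $\alpha$ satisfies
\begin{equation}
W\asymp(1+|\vec k|)^{2z},\qquad |\partial^\alpha W|\lesssim(1+|\vec k|)^{-|\alpha|}\,W .
\label{E:W}
\end{equation}
Here $A\lesssim A'$ means that $A$ is at most a constant times $A'$, and $\asymp$ means that this holds both ways. Every strictly positive polynomial $m^2+c^2k^2+\dots+k^{2z}$ qualifies, as does $(1+k^2)^z$.

To have a well-defined starting point, put the field on a spacetime torus $\T$ of side $L\geq1$, and introduce a temporary cutoff $\Lambda\geq1$:
\begin{equation}
W_\Lambda=W\,(1+k^2/\Lambda^2)^d,\qquad K=\omega^2+W_\Lambda,\qquad \hat G=K^{-1},\qquad B=K^{-1/2}.
\end{equation}
The Gaussian field with covariance $G$ is then a continuous function. \emph{No implied constant in this article depends on $\Lambda$ or $L$.} The natural anisotropic sizes are
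\begin{equation}
\|p\|=\max\{|\omega|^{1/z},|\vec k|\},\qquad \|x\|=\max\{|t|^{1/z},|\vec x|\},
\end{equation}
where on $\T$ one uses the nearest periodic image. They obey the triangle inequality up to a constant factor. The scaling dimensions of spacetime and of the field are
\begin{equation}
D=d+z,\qquad a=\frac{d-z}{2},\qquad\hbox{so that}\qquad D=2z+2a .
\end{equation}

The lower bound and the derivative bounds in (\ref{E:W}) hold uniformly for $W_\Lambda$. Hence
\begin{equation}
K\gtrsim1+\|p\|^{2z},\qquad |\partial^\alpha K|\lesssim K .
\label{E:K}
\end{equation}
In particular $K(p+p')\asymp K(p)$ for bounded $p'$. Momentum sums $\int_p\equiv L^{-d-1}\sum_p$ of powers of $\hat G$ are therefore comparable to the corresponding integrals. This gives
\begin{equation}
\sigma^2\equiv G(0)\asymp
\begin{cases}1,&z>d,\\ \ln(2\Lambda),&z=d,\\ \Lambda^{2a},&z<d,\end{cases}
\qquad\qquad 1\lesssim\|G\|_2^2\lesssim\sigma^2 .
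\label{E:sigma}
\end{equation}

We also need the propagator in position space. For $0\leq\alpha<D$, write $F\in\cG_\alpha$ if $|F(x)|\lesssim\|x\|^{-\alpha}(1+\|x\|)^{-b}$ on $\T$ for every $b$. Then
\begin{equation}
G\in\cG_{2a}\qquad(\hbox{provided }z<d).
\label{E:G}
\end{equation}
Indeed, on $\R^{d+1}$ the $\omega$ integral gives $e^{-|t|\sqrt{W_\Lambda}}/(2\sqrt{W_\Lambda})$. On the shell $1+|\vec k|\asymp2^n$, its $\vec k$-derivatives of order $j$ are $\lesssim2^{-n(z+j)}\exp(-{\rm const}\;2^{nz}|t|)$. After integration by parts, a smoothly cut shell contributes $\lesssim2^{2an}(1+2^n\|x\|)^{-b}$ for every $b$. Summing over $n\geq0$ and over periodic images proves (\ref{E:G}).

Convolutions obey the usual rule
\begin{equation}
\cG_\alpha*\cG_\beta\subset\cG_\gamma\qquad(\hbox{provided }\gamma>\alpha+\beta-D).
\label{E:conv}
\end{equation}
To see this, consider the region $\|y\|\leq\|x-y\|$, where $\|x-y\|\gtrsim\|x\|$. With $\gamma'=\min\{\gamma,\beta\}$ we have $\|y\|^{-\alpha}\|x-y\|^{-\beta}\lesssim\|x\|^{-\gamma'}\|y\|^{\gamma'-\alpha-\beta}$, which is locally integrable in $y$. The two decaying factors supply decay in both $x$ and $y$. The other region is treated symmetrically.

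\section{Interactions}
\label{S:int}

Let $P(\phi)=\sum_{j=1}^Ng_j\phi^j$, with $N\geq4$ even and $g_N>0$. The couplings need not be small. All estimates will remain valid if the lower couplings vary in a bounded set. With ${\rm He}_j$ the monic Hermite polynomials, define
\begin{equation}
\no{\phi^j}=\sigma^j\,{\rm He}_j(\phi/\sigma),\qquad
V=\int_\T\no{P(\phi)},\qquad
\langle F\rangle=\frac{\langle F\,e^{-V}\rangle_{\rm free}}{\langle e^{-V}\rangle_{\rm free}} .
\end{equation}
At fixed cutoffs $V$ is bounded below, so this is a probability measure.

Regard fields on $\T$ as periodic fields on $\R^{d+1}$, and for real Schwartz functions $f$ write $\Phi_j(f)=\int f\,\no{\phi^j}$, with $\Phi_1=\phi$. I call the theory \emph{finite} if each correlation function
\begin{equation}
\langle\Phi_{j_1}(f_1)\cdots\Phi_{j_n}(f_n)\rangle,\qquad 1\leq j_1,\dots,j_n\leq N-1,
\label{E:finite}
\end{equation}
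is bounded uniformly in $\Lambda$ and $L$. These are the powers of the field that can occur in its equation of motion. The vacuum energy cancels from (\ref{E:finite}) and is not required to be finite.

For a function $h$ on $\T$ with $\int_\T hKh<\infty$, put $V'(h)=\int_\T h\,\no{P'(\phi)}$ and $S'(h)=\int_\T\phi\,Kh+V'(h)$. Gaussian integration by parts gives the Schwinger--Dyson equation
\begin{equation}
\langle S'(h)\,F\rangle=\langle\partial_hF\rangle ,
\label{E:SD}
\end{equation}
where $\partial_h$ differentiates in the direction $h$. Choose $h=G_x\equiv G(\cdot-x)$, for which $S'(G_x)=\phi(x)+V'(G_x)$. Taking first $F=\phi(x)$ and then $F=S'(G_x)$, we find
\begin{equation}
\langle S'(G_x)\,\phi(x)\rangle=\sigma^2,\qquad
\langle S'(G_x)^2\rangle=\sigma^2+\langle\no{P''(\phi)}\rangle\,\|G\|_2^2 .
\label{E:SD2}
\end{equation}

\section{Superficial degree of divergence}
\label{S:degree}

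Power counting tells us where to look. A connected diagram with $n$ vertices and $I$ internal lines has superficial degree of divergence~\cite{Anselmi,Visser}
\begin{equation}
\delta=D\,(I-n+1)-2zI=2aI-D\,(n-1).
\end{equation}
Normal ordering removes lines that begin and end at the same vertex. It does not remove the self-energy diagram in which two vertices are joined by $N-1$ lines, and this has $\delta=(N-2)d-Nz$. So define
\begin{equation}
z_*=d\left(1-\frac2N\right),
\end{equation}
and note the equivalences
\begin{equation}
z>z_*\quad\Longleftrightarrow\quad2(N-1)\,a<D\quad\Longleftrightarrow\quad(N-2)\,a<z .
\label{E:equiv}
\end{equation}
So far $z_*$ is only a candidate for the threshold. The proofs that follow use (\ref{E:equiv}), but make no use of perturbation theory.

\section{Enough symmetry breaking}
\label{S:enough}

Suppose $z>z_*$. This section, like the proof of (\ref{E:G}), does not use the upper bound on $W$ in (\ref{E:W}). We may therefore decrease $z$, keeping $W$ fixed, and assume $z_*<z<d$. Then $a>0$.

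We include sources from the start. Let
\begin{equation}
\cO=\sum_{j=1}^{N-1}\Phi_j(f_j),\qquad U=V-\cO .
\end{equation}
The functional derivative of $U$ has the form
\begin{equation}
U'(x)=\lambda\,\no{\phi(x)^{N-1}}+\sum_{j=0}^{N-2}b_j(x)\,\no{\phi(x)^j},\qquad\lambda=Ng_N>0 .
\end{equation}
The $b_j$ are built from the couplings and the periodized $f_j$, so they and their derivatives are bounded uniformly in $L$. Constants may now depend on the $f_j$, but only through an upper bound on one fixed Schwartz norm.

\subsection{Splitting the field}

The first step is F\"ollmer's representation of the interacting field as a free field plus a drift~\cite{Follmer}. Let $\beta_s$, $0\leq s\leq1$, be a cylindrical Brownian motion in $L^2(\T)$, with filtration $\cF_s$ and expectation $\E_0$. Then $\phi=B\beta_1$ is a free field. Reweight by $e^{-U(\phi)}$, normalize, and denote the new expectation by $\E$.

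At fixed cutoffs $e^{-U}$ is bounded and $U'$ has moments of all orders. So the Clark--Ocone formula~\cite{Nualart} applies to the martingale $\mathcal Z_s=\E_0[e^{-U}|\cF_s]$, and gives
\begin{equation}
\d\mathcal Z_s=-\big(B\,\E_0[U'e^{-U}|\cF_s],\,\d\beta_s\big)=-\mathcal Z_s\,\big(B\,\E[U'|\cF_s],\,\d\beta_s\big).
\end{equation}
By Girsanov's theorem~\cite{DPZ}, the process
\begin{equation}
X_s=B\beta_s+\int_0^sG*\E[U'|\cF_{s'}]\,\d s'
\end{equation}
is, under $\E$, an $\cF_s$-Brownian motion with covariance $sG$ at time $s$. In particular $X\equiv X_1$ is a free field.

Normal order $X_s$ with respect to its own variance, so that $\E[\no{X^j}|\cF_s]=\no{X_s^j}$. Separating the most singular part of $U'$ then gives the exact decomposition $\phi=X+Y+v$, where
\begin{equation}
Y=-\lambda\int_0^1G*\no{X_s^{N-1}}\,\d s,\qquad
v=-\int_0^1G*\cR_s\,\d s,
\end{equation}
and
\begin{equation}
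\cR=U'-\lambda\,\no{X^{N-1}},\qquad\cR_s=\E[\cR|\cF_s].
\end{equation}
The fields $X$ and $Y$ are explicit. It remains to control $v$.

\subsection{A weighted inequality}

Bounds uniform in the volume require a weight. Take a real Schwartz function $\vartheta\neq0$ whose Fourier transform is supported in $|p|\leq\frac12$. For $0<\epsilon\leq1$ put
\begin{equation}
\rho(x)=\rho_1(\epsilon x),\qquad\rho_1=\vartheta^2*(1+|x|^2)^{-d-1}.
\end{equation}
Then $\hat\rho$ is supported in $|p|\leq1$, and uniformly in $\epsilon$
\begin{equation}
\rho\asymp(1+\epsilon^2|x|^2)^{-d-1},\qquad
|\partial^\alpha\rho|\lesssim\epsilon^{|\alpha|}\rho,\qquad
\rho(x-y)\lesssim(1+|y|^2)^{d+1}\rho(x).
\label{E:rho}
\end{equation}
Integrals containing $\rho$ run over all of $\R^{d+1}$. The operator norm of a Fourier multiplier $\mu(p)$ on $L^2(\rho)$ obeys, again uniformly in $\epsilon$,
\begin{equation}
\|\mu(-i\partial)\|\lesssim\max_{|\alpha|\leq d+1}\,\sup_p|\partial^\alpha\mu(p)| .
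\label{E:mult}
\end{equation}
This follows from the Leibniz rule, because the norm of the dual space $L^2(1/\rho)$ is equivalent to $\sum_{|\alpha|\leq d+1}\epsilon^{|\alpha|}\|\partial^\alpha\hat f\|_2$.

Now commute $\rho$ through $B$. For $|p'|\leq1$, Taylor's formula and (\ref{E:K}) give
\begin{equation}
\sqrt{K(p+p')/K(p)}-1=p'\cdot\mu(p,p'),
\end{equation}
where the vector $\mu$ and all its derivatives are bounded. Cut $\mu$ off smoothly between $|p'|=1$ and $|p'|=2$, and write it as $\int e^{-ip'y}\tilde\mu(p,y)\,\d y$. All $p$-derivatives of $\tilde\mu$ decay rapidly in $y$, uniformly in $p$. Integrating against $\hat\rho(p')e^{ip'x}$ yields the operator identity
\begin{equation}
B^{-1}\rho B-\rho=-i\int(\partial\rho)(x-y)\cdot\tilde\mu(-i\partial,y)\,\d y .
\end{equation}
By (\ref{E:rho}) and (\ref{E:mult}), the quadratic form of the right side is at most $O(\epsilon)$ times that of $\rho$. Fix $\epsilon$ small, once and for all, and evaluate the quadratic form on $BF$. The result is
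\begin{equation}
\int\rho\,F\;G*F\;\geq\;\frac12\int\rho\,(BF)^2 ,
\label{E:coercive}
\end{equation}
where $G*F=B^2F$. This holds for real Schwartz $F$, and so by continuity for all real $F\in L^2(\rho)$, including periodic $F$.

Put $w=B^{-1}v=-\int_0^1B\cR_s\,\d s$. Conditioning on $\cF_s$, and then using (\ref{E:coercive}) and Jensen's inequality, we get
\begin{equation}
\E\int\rho\,v\,\cR=-\int_0^1\E\int\rho\,\cR_s\;G*\cR_s\;\d s\;\leq\;-\frac12\,\E\int\rho\,w^2 .
\end{equation}
Next expand $\cR$ using $\no{\phi^n}=\sum_j\binom nj\no{X^j}\,(Y+v)^{n-j}$. The term $\no{X^{N-1}}$ cancels, and we arrive at
\begin{equation}
\E\int\rho\left(\tfrac12w^2+\lambda v^N\right)\leq\sum_{r=1}^{N-1}\left|\E\int\rho\,\Xi_r\,v^r\right| .
\label{E:master}
\end{equation}
Each $\Xi_r$ is a finite sum of smooth bounded coefficients multiplying the fields
\begin{equation}
\no{X^j}\,Y^l,\qquad j\leq N-2,\qquad j+l\leq N-r .
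\label{E:objects}
\end{equation}

\subsection{The explicit fields}

Let $T_0$ be a smooth even multiplier, equal to $1$ for $\|p\|\leq\frac12$ and to $0$ for $\|p\|\geq1$. Define
\begin{equation}
T_n(\omega,\vec k)=T_0(2^{-nz}\omega,2^{-n}\vec k),\qquad\Pi_0=T_0,\qquad\Pi_n=T_n-T_{n-1}.
\end{equation}
For $n\geq1$, $\Pi_n$ is supported in $2^{n-2}\leq\|p\|\leq2^n$. Say that a random field $F$ belongs to $\cC^\alpha$ if, for every finite $q$,
\begin{equation}
\sup_x\,\big(\E|\Pi_nF(x)|^q\big)^{1/q}\lesssim2^{-n\alpha}\qquad\hbox{for all }n\geq0 .
\end{equation}
A bounded function with bounded derivatives belongs to every $\cC^\alpha$. We need two standard rules.

The first is Bony's product rule~\cite{Bony}:
\begin{equation}
\cC^\alpha\cdot\cC^\beta\subset\cC^\alpha\qquad(\hbox{provided }\beta>0,\ \ \alpha\leq\beta,\ \ \alpha+\beta>0).
\label{E:product}
\end{equation}
Two momentum shells contribute to shell $n$ only if the higher one is $n+O(1)$, or if both lie above $n$ and within $O(1)$ of each other. By H\"older's inequality the contributions are bounded by multiples of $2^{-n\alpha}\sum_{n'}2^{-n'\beta}$, of $2^{-n\beta}\sum_{n'\leq n}2^{-n'\alpha}$, and of $\sum_{n'\geq n}2^{-n'(\alpha+\beta)}$. Each of these is $O(2^{-n\alpha})$.

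The second rule concerns a periodic field $F$ that is polynomial, of fixed degree, in the Gaussian process $X_s$. Suppose that for all $f$ on $\T$
\begin{equation}
\E\left(\int_\T fF\right)^2\lesssim\iint|f(x)\,f(y)\,Q(x-y)|\,\d x\,\d y,\qquad Q\in\cG_{2\alpha}.
\label{E:criterion}
\end{equation}
Then $F\in\cC^{-\alpha}$. Indeed, the kernel of $\Pi_n$ on $\T$ has $L^1$ norm $O(1)$ and supremum $O(2^{nD})$. Splitting the integral at $\|x-y\|=2^{-n}$ gives $\E|\Pi_nF(x)|^2\lesssim2^{2n\alpha}$. Higher moments follow because all $L^q$ norms with $q<\infty$ are equivalent on Gaussian polynomials of bounded degree~\cite{Janson}.

For $1\leq j\leq N-1$, the covariance of $\no{X_s^j}$ is $j!\,s^jG^j$, and $2ja<D$ by (\ref{E:equiv}). Hence $\no{X_s^j}\in\cC^{-ja}$, uniformly in $s$. These fields are stationary, so their Fourier modes are uncorrelated. Convolution with $G$ therefore gains a factor $O(2^{-2nz})$ on shell $n$, and
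\begin{equation}
Y\in\cC^\gamma,\qquad\gamma=2z-(N-1)a>(N-3)a>0 .
\end{equation}
By (\ref{E:product}) all powers of $Y$ lie in $\cC^\gamma$, and $\no{X^j}\,Y^l\in\cC^{-ja}$ whenever $j\leq N-3$.

Only one field in (\ref{E:objects}) remains, namely $\no{X^{N-2}}\,Y$. By Wick's theorem it is a combination, integrated over $s$ with bounded coefficients, of
\begin{equation}
\int_\T G(x-y)^{\nu+1}\;\no{X(x)^{N-2-\nu}\,X_s(y)^{N-1-\nu}}\;\d y,\qquad0\leq\nu\leq N-2 .
\end{equation}
The variance of a homogeneous Wick polynomial is a factorial times the squared norm of its symmetrized kernel, and symmetrization cannot increase a norm. Thus (\ref{E:criterion}) holds for the $\nu$th term with
\begin{equation}
Q=G^{N-2-\nu}\,\left[G^{\nu+1}*G^{N-1-\nu}*G^{\nu+1}\right].
\end{equation}
Apply (\ref{E:conv}) twice. The first convolution lies in $\cG_{2a}$, since $2Na-D<2a$. The second keeps it in $\cG_{2a}$, since $2(\nu+1)a<D$. For $\nu=0$ the second convolution improves it to $\cG_0$, since $4a<D$. In every case $Q\in\cG_{2(N-2)a}$.

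So every field in (\ref{E:objects}) lies in $\cC^{-ja}$, and therefore
\begin{equation}
\Xi_r\in\cC^{-ja}\qquad\hbox{with}\qquad j=\min\{N-r,\,N-2\}.
\label{E:Xi}
\end{equation}

\subsection{Closing the estimate}

Let $\cE=\E\int\rho\,(w^2+v^N)$, which is finite at fixed cutoffs. I claim that
\begin{equation}
\left|\E\int\rho\,\Xi\,v^r\right|\lesssim\cE^{(r+j/2)/N}
\qquad(\hbox{provided }\Xi\in\cC^{-ja},\ \ 1\leq j\leq N-2,\ \ 1\leq r\leq N-j).
\label{E:key}
\end{equation}
The exponent is strictly less than one.

Fix $n_0$ so large that any sum of $N$ momenta of size at most $2^{n-n_0}$ has size less than $2^{n-2}$. Set $v_n=T_{n-n_0}v$ for $n\geq n_0$, and $v_n=0$ otherwise. Because $\hat\rho$ is supported in $|p|\leq1$, we have $\Pi_n(\rho\,v_n^r)=0$. Consequently
\begin{equation}
\E\int\rho\,\Xi\,v^r=\sum_{n\geq0}\E\int\rho\;\Pi_n\Xi\;(v^r-v_n^r).
\label{E:shells}
\end{equation}
By (\ref{E:K}), the multiplier $(1-T_n)B$ and its derivatives are $O(2^{-nz})$. By (\ref{E:rho}), convolution with the kernel of $T_n$ is uniformly bounded on $L^N(\rho)$. Using (\ref{E:mult}) we obtain
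\begin{equation}
\E\int\rho\,(v-v_n)^2\lesssim2^{-2nz}\cE,\qquad\E\int\rho\,v_n^N\lesssim\cE .
\end{equation}

Put $\theta=j/(N-2)$, so that $0<\theta\leq1$. Pointwise,
\begin{equation}
|v^r-v_n^r|\leq r\,|v-v_n|^\theta\,(|v|+|v_n|)^{r-\theta}.
\end{equation}
Also
\begin{equation}
\frac\theta2+\frac{r-\theta}N=\frac{r+j/2}N<1 .
\end{equation}
We can therefore apply H\"older's inequality for the finite measure $\E\int\rho$, with a finite exponent $q$ left over for $\Pi_n\Xi$. The $n$th term of (\ref{E:shells}) is then $\lesssim2^{n(ja-\theta z)}\,\cE^{(r+j/2)/N}$. The sum converges because $(N-2)a<z$, and this proves (\ref{E:key}).

Insert (\ref{E:Xi}) and (\ref{E:key}) into (\ref{E:master}). This bounds $\cE$ by a finite sum of powers of $\cE$, all with exponent less than one. Hence
\begin{equation}
\cE\lesssim1 .
\label{E:apriori}
\end{equation}

\subsection{Correlation functions}

Since $\langle e^{\cO}\rangle\,\E e^{-\cO}=1$, Jensen's inequality gives $\ln\langle e^{\cO}\rangle\leq\E\,\cO$. Expanding $\E\,\cO$ produces terms
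\begin{equation}
\E\int\rho\;(f/\rho)\,\no{X^j}\,Y^l\,v^r,\qquad j+l+r\leq N-1 ,
\end{equation}
where $f$ is one of the source functions, so that $f/\rho$ is again a Schwartz function. For $r\geq1$ these terms are bounded by (\ref{E:key}) and (\ref{E:apriori}), using $\cC^0\subset\cC^{-a}$ when $j=0$. For $r=0$, the term with $j=N-1$ has mean zero, and in the others only finitely many shells overlap $\hat\rho$. Therefore
\begin{equation}
\Big\langle\exp\sum_{j=1}^{N-1}\Phi_j(f_j)\Big\rangle\lesssim1 .
\label{E:exp}
\end{equation}
Applied with both signs of the sources, this bounds every correlation function (\ref{E:finite}). The theory is finite.

For the field itself we can track the size of the source. Take $\cO=\tau\,\phi(f)$ with $\tau$ real. The only $\tau$-dependent term on the right of (\ref{E:master}) is $\lesssim|\tau|\,\cE^{1/N}$, so that $\cE\lesssim1+|\tau|^{N/(N-1)}$. Since $X$ and $Y$ have mean zero, $\E\,\cO=\tau\,\E\int fv\lesssim|\tau|\,\cE^{1/N}$. Thus
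\begin{equation}
\ln\big\langle e^{\tau\phi(f)}\big\rangle\lesssim1+|\tau|^{N/(N-1)} .
\label{E:tail}
\end{equation}

Finally, set the sources to zero. Then
\begin{equation}
\langle\phi(f)^2\rangle\lesssim\int\rho^{-1}(Bf)^2\lesssim\sum_{|\alpha|\leq d+1}\int\frac{|\partial^\alpha\hat f(p)|^2}{1+\omega^2}\,\d p .
\label{E:sharp}
\end{equation}
We check the first inequality for $v$, $X$ and $Y$ in turn. For $v$, write $\int fv=\int w\,Bf$ and use (\ref{E:apriori}). For $X$, the variance is the squared $L^2(\T)$ norm of the periodization of $Bf$; apply Cauchy--Schwarz and the boundedness of the periodized $\rho$. The variance for $Y$ is at most a constant times that for $X$, because $\|G^{N-1}\|_1$ and $\hat G$ are bounded. The second inequality follows from (\ref{E:K}).

\section{Removing the cutoffs}
\label{S:limit}

Still with $z>z_*$, take any sequence along which $\Lambda\to\infty$ and $L\to\infty$. By (\ref{E:exp}), the second moments of the $\Phi_j(f)$ are bounded by the square of a fixed Schwartz norm. So the $\Phi_j$ have bounded mean square norm in a Hermite--Sobolev space of sufficiently negative order. Each such space embeds compactly in those of lower order. The joint laws of $(\Phi_1,\dots,\Phi_{N-1})$ are therefore tight, and a subsequence converges to a probability measure on tempered distributions.

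By (\ref{E:exp}) all correlation functions converge along this subsequence, and the bounds (\ref{E:exp})--(\ref{E:sharp}) persist. Every such limit has the following properties.

\emph{Symmetry.} Invariance under spacetime translations and time reflection is inherited from the torus. Spatial rotation invariance can be arranged by averaging the limit over $O(d)$. Averaging preserves the bounds, and also (\ref{E:field}) and (\ref{E:RP}) below, which are linear in the measure.

\emph{Field equation.} Apply (\ref{E:SD}) in the direction of the periodization $h^{\rm per}$ of a Schwartz function $h$. In Schwartz space $Kh\to(-\partial_t^2+W)h$ and $fh^{\rm per}\to fh$. So for every polynomial $F$ in the smeared fields,
\begin{equation}
\Big\langle\Big\{\phi\big((-\partial_t^2+W)h\big)+\sum_{j=1}^Nj\,g_j\,\Phi_{j-1}(h)\Big\}\,F\Big\rangle=\langle\partial_hF\rangle .
\label{E:field}
\end{equation}
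Here $\Phi_0=1$ and $\partial_h\Phi_j(f)=j\,\Phi_{j-1}(fh)$. The couplings are the original ones, and no trace of $\Lambda$ remains in the equation.

\emph{Unitarity.} On the torus, a free spatial mode of energy $E=\sqrt{W_\Lambda}$ has covariance proportional to $\cosh[(L/2-|t-t'|)E]$. Replace $t'$ by $-t'$, with $0<t,t'<L/2$. The result is a positive combination of $e^{-Et}e^{-Et'}$ and $e^{Et}e^{Et'}$, so the free measure is reflection positive~\cite{GJ}. Moreover $e^{-V}$ is a functional of half the torus multiplied by its mirror image. With $\Theta$ denoting time reflection, it follows that
\begin{equation}
\langle\overline{\Theta F}\;F\rangle\geq0
\label{E:RP}
\end{equation}
for every finite combination $F$ of functionals $e^{i\phi(f)}$ with $f$ compactly supported in $t>0$, once $L$ is large enough. This inequality passes to the limit.

Now use Osterwalder--Schrader reconstruction~\cite[section 6.1]{GJ}. For a measure invariant under time translation and reflection, the form (\ref{E:RP}) defines a Hilbert space on which time translation acts as $e^{-tH}$. The Hamiltonian $H$ is self-adjoint and non-negative, and annihilates the vacuum $F=1$. Real-time evolution $e^{-itH}$ is thus unitary.

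The field also exists at sharp times. The right side of (\ref{E:sharp}) is finite for $f=\delta(t)h(\vec x)$, so smearing on either side of $t=0$ gives the same mean square limit $\phi(0,h)$. Multiplication by $e^{i\tau\phi(0,h)}$ preserves the form (\ref{E:RP}). Hence $\phi(0,h)$ is a self-adjoint operator.

\emph{Non-Gaussianity.} Let $f\neq0$. Put $h=f$ in (\ref{E:field}), first with $F=1$ and then with $F=\phi(f)$. The quantity in braces has mean zero, and its product with $\phi(f)$ has mean $\int f^2\neq0$. So $\phi(f)$ is not constant. If it were Gaussian, $\ln\langle e^{\tau\phi(f)}\rangle$ would grow like $\tau^2$, contradicting (\ref{E:tail}). The limit is therefore neither a free field nor a generalized free field.

\section{Too little symmetry breaking}
\label{S:little}

Now let $z\leq z_*$. In this section write $n=N-2$, so that $a>0$ and $na\geq z$. I shall prove that
\begin{equation}
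\big|\langle\no{\phi^2}\rangle\big|+\big|\langle\no{P''(\phi)}\rangle\big|\longrightarrow\infty
\qquad\hbox{as }\Lambda\to\infty,\hbox{ uniformly in }L\geq1 .
\label{E:diverge}
\end{equation}
By translation invariance this rules out finiteness.

Suppose instead that both terms stay bounded along some sequence with $\Lambda\to\infty$. Put $h=G/\|G\|_2$. Squaring $V'(G_x)=S'(G_x)-\phi(x)$, and using (\ref{E:SD2}) and (\ref{E:sigma}), gives
\begin{equation}
\langle V'(h)^2\rangle=\langle\no{P''(\phi)}\rangle+\frac{\langle\no{\phi^2}\rangle}{\|G\|_2^2}=O(1).
\label{E:bounded}
\end{equation}
We shall see that (\ref{E:bounded}) makes the field Gaussian at the cutoff scale, and that these Gaussian fluctuations force $\langle V'(h)^2\rangle$ to diverge.

\subsection{The field at the cutoff scale}

Let $\xi=\phi/\sigma$ and $\Gamma=G/\sigma^2$. Since $\hat G\to0$ at large momentum uniformly in the cutoffs, while $\sigma\to\infty$, we have $\|G\|_2/\sigma\to0$. So (\ref{E:bounded}) implies $V'(G_x)/\sigma\to0$ in mean square.

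Put $A=\alpha\,\xi(x)+\beta\,\xi(y)$, and apply (\ref{E:SD}) to $e^{i\tau A}$ in the direction $(\alpha G_x+\beta G_y)/\sigma$. Uniformly in $x$, $y$ and $\tau$,
\begin{equation}
\frac{\d}{\d\tau}\langle e^{i\tau A}\rangle=-\tau\left[\alpha^2+\beta^2+2\alpha\beta\,\Gamma(x-y)\right]\langle e^{i\tau A}\rangle+o(1).
\end{equation}
Integrate this equation from $\tau=0$ to $\tau=1$. Along any subsequence, and for any choice of points for which $\Gamma(x-y)$ converges, the pair $(\xi(x),\xi(y))$ then tends in law to two standard Gaussians with the limiting correlation.

Next consider
\begin{equation}
Z=\frac{\no{P''(\phi)}}{N(N-1)\,g_N\,\sigma^n}={\rm He}_n(\xi)+\sum_{j<n}O(\sigma^{-1})\,{\rm He}_j(\xi).
\end{equation}
Since $n$ is even, $Z$ is uniformly bounded below. It converges in law to ${\rm He}_n$ of a standard Gaussian, which has mean zero. By hypothesis $\langle Z\rangle\to0$ as well. For variables bounded below, convergence in law together with convergence of the mean implies uniform integrability. So $Z$ is uniformly integrable, and in particular $\langle|Z|\rangle=O(1)$.

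Given $\eta>0$, choose a smooth compactly supported function $\psi$ such that $\psi$ and $\psi'$ are sufficiently close to ${\rm He}_n$ and ${\rm He}_n'$ in Gaussian mean square. Write $\psi_x=\psi(\xi(x))$ and $\psi'_x=\psi'(\xi(x))$. Far enough along the sequence we then have, for all $x$ and $y$, and with $\Gamma=\Gamma(x-y)$,
\begin{equation}
|\langle Z(x)\psi_y\rangle-n!\,\Gamma^n|\leq\eta,\qquad
|\langle\psi_x\psi_y\rangle-n!\,\Gamma^n|\leq\eta,\qquad
|\langle\psi'_x\psi'_y\rangle-n\,n!\,\Gamma^{n-1}|\leq\eta .
\label{E:eta}
\end{equation}
The bounds are uniform in the points because $|\Gamma|\leq1$: any sequence of violations would have a subsequence on which $\Gamma$ converges.

\subsection{One loop integral}

Let $R$ be large. Choose a smooth, even, compactly supported function $0\leq\chi\leq1$ that vanishes near $\vec k=0$, and equals $1$ where $|\vec k|\geq1/R$ and $\|p\|\leq R$. Define
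\begin{equation}
\hat J_1=\chi(\omega/\Lambda^z,\vec k/\Lambda)\,\hat G,\qquad
\hat J_2=\chi(\omega/\Lambda^z,\vec k/\Lambda)^2\,\hat G .
\end{equation}
In the rescaled variables, the functions $\Lambda^{2z}\hat J_{1,2}$ have fixed compact support and, by (\ref{E:W}), bounded derivatives. Therefore
\begin{equation}
\|J_1\|_1+\|J_2\|_1\leq C_R\,\Lambda^{-2z},\qquad\|J_1\|_\infty\leq\sigma^2 .
\label{E:J}
\end{equation}
In this section any dependence of a constant on $R$ or $\psi$ is displayed. Introduce the notation
\begin{equation}
[F]=\iint h(x)F(x-y)h(y)\,\d x\,\d y=\int_p|\hat h|^2\hat F,\qquad\cI=[J_1\Gamma^n],
\end{equation}
and note that $|[F]|\leq\|F\|_1$. Since $0\leq\hat J_2\leq\hat J_1\leq\hat G$, and products become convolutions in momentum space,
\begin{equation}
[J_2\Gamma^n]\leq\cI,\qquad\sigma^{-2}[J_1^2\,\Gamma^{n-1}]\leq\cI .
\label{E:compare}
\end{equation}

We need the following lower bound, valid for large $R$ and then large $\Lambda$:
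\begin{equation}
\sigma^{2n}\,\cI=[J_1G^n]\gtrsim
\begin{cases}\Lambda^{2(na-z)},&z<z_*,\\ \ln R,&z=z_* .\end{cases}
\label{E:loop}
\end{equation}
First locate the weight $|\hat h|^2\propto K^{-2}$. Rescaling shows that $\|G\|_2^2\gtrsim\Lambda^{D-4z}$, whereas the region $\|p\|>R_0\Lambda$ contributes to $\|G\|_2^2$ at most a constant times
\begin{equation}
\Lambda^{D-4z}\int_{\|p\|>R_0/2}\frac{\d p}{(\omega^2+|\vec k|^{2z+2d})^2}.
\end{equation}
This integral converges. So for some fixed $R_0\geq1$ at least half the weight lies in $\|p\|\leq R_0\Lambda$. Take $R\geq2R_0$.

The Fourier transform of $J_1G^n$ at momentum $p$ is a sum over $n$ loop momenta, with non-negative terms. Let $\Lambda/R\leq\kappa\leq R_0\Lambda$ and $\|p\|\leq\kappa$. Restrict the momentum of the $J_1$ line to $\kappa\leq|\vec k|<2\kappa$, $|\omega|\leq\kappa^z$, where the cutoff function equals $1$. Restrict $n-1$ of the other lines to momenta of size at most $\kappa$. All $n+1$ propagators are then $\gtrsim\kappa^{-2z}$, so this region contributes
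\begin{equation}
\gtrsim\kappa^{nD-2z(n+1)}=\kappa^{2(na-z)} .
\end{equation}
The choice $\kappa=R_0\Lambda$ proves the first case of (\ref{E:loop}).

If $z=z_*$ then $z\geq d/2$, so $4z>D$ and $K^{-2}$ has an integrable majorant independent of $\Lambda$. For large $\Lambda$, half the weight therefore lies in $\|p\|\leq\Lambda/R$. For these $p$, each power of two $\kappa$ between $\Lambda/R$ and $\Lambda$ contributes $\gtrsim1$, and the regions are disjoint. This proves the second case. In both cases (\ref{E:sigma}) gives $\cI\gtrsim\Lambda^{-2z}$.

\subsection{The contradiction}

We now integrate by parts along a direction that depends on the field,
\begin{equation}
u=J_1*\big(h\,\psi(\xi)\big).
\end{equation}
This involves only finitely many Fourier modes. With the other modes held fixed, $u$ is an ordinary smooth vector field, with Jacobian $u'$, and the measure has density proportional to $e^{-S}$, where $S$ is the cutoff action. Define $\cD(u)=S'(u)-{\rm tr}\,u'$. Then $\langle\cD(u)F\rangle=\langle\partial_uF\rangle$. Direct differentiation gives
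\begin{equation}
\partial_u\cD(u)=S''(u,u)+{\rm tr}\,(u')^2+\cD(\partial_uu),
\end{equation}
and the last term has mean zero. Taking $F=V'(h)$ and $F=\cD(u)$ in turn,
\begin{align}
\langle\cD(u)V'(h)\rangle&=N(N-1)\,g_N\,\sigma^n\iint h(x)h(y)\,J_1(x-y)\,\langle Z(x)\psi_y\rangle ,\\
\langle\cD(u)^2\rangle&=\iint h(x)h(y)\left\{J_2(x-y)\langle\psi_x\psi_y\rangle+\frac{J_1(x-y)^2}{\sigma^2}\langle\psi'_x\psi'_y\rangle\right\}
+\Big\langle\int_\T\no{P''(\phi)}\,u^2\Big\rangle .
\end{align}
In the final term, use $|u|\leq\|\psi\|_\infty\,|J_1|*|h|$ and $\langle|Z|\rangle=O(1)$. Everywhere else use (\ref{E:eta}), (\ref{E:J}) and (\ref{E:compare}). This gives
\begin{align}
\langle\cD(u)V'(h)\rangle&\geq N(N-1)\,g_N\,\sigma^n\left(n!\,\cI-\eta\,C_R\Lambda^{-2z}\right),\\
\langle\cD(u)^2\rangle&\leq(n+1)!\,\cI+\eta\,C_R\Lambda^{-2z}+C_{R,\psi}\,\sigma^n\Lambda^{-4z}.
\end{align}

Given $R$, choose $\eta$ so small that $\eta\,C_R\Lambda^{-2z}\leq\cI$ for all large $\Lambda$. This fixes $\psi$. The Cauchy--Schwarz inequality now yields
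\begin{equation}
\langle V'(h)^2\rangle\geq\frac{\langle\cD(u)V'(h)\rangle^2}{\langle\cD(u)^2\rangle}
\gtrsim\min\left\{\sigma^{2n}\cI,\;\frac{\sigma^n}{C'_{R,\psi}}\right\},
\end{equation}
with an implied constant independent of $R$. The second entry diverges with $\Lambda$. For $z<z_*$ so does the first. For $z=z_*$ the first is eventually $\gtrsim\ln R$, and $R$ is arbitrary. Either way (\ref{E:bounded}) is contradicted, which proves (\ref{E:diverge}).

\section{With and without normal ordering}
\label{S:results}

Suppose that normal ordering is omitted, both from the interaction and from the observables (\ref{E:finite}).

If $z>d$ then $\sigma$ is bounded. Each $\phi^j$ equals $\no{\phi^j}$ plus lower normal-ordered powers with bounded coefficients. Sections~\ref{S:enough} and~\ref{S:limit} therefore apply, the latter along a subsequence on which $\sigma$ converges.

If $z\leq d$, use (\ref{E:SD2}), which holds equally well with $P$ in place of $\no{P}$. Cauchy--Schwarz and (\ref{E:sigma}) give
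\begin{equation}
\langle\phi^2\rangle\,\big(1+|\langle P''(\phi)\rangle|\big)\gtrsim\sigma^2\longrightarrow\infty ,
\end{equation}
so the theory is not finite.

Collecting everything, we have proved the following. Let $d\geq1$, let $W$ satisfy (\ref{E:W}), and let $P$ be any polynomial of even degree $N\geq4$ with positive leading coefficient.
\begin{itemize}
\item The normal-ordered theory is finite, in the sense of (\ref{E:finite}), if and only if $z>d\,(1-2/N)$.
\item The theory without normal ordering is finite if and only if $z>d$.
\item In the finite cases, every sequence $\Lambda,L\to\infty$ has a subsequence along which all the correlation functions converge. Each limit is translation invariant, reflection positive and non-Gaussian, and satisfies the field equation. Its average over $O(d)$ has these properties and is also rotation invariant.
\end{itemize}

\section{3+1 dimensions}

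For $d=3$ the threshold is $z_*=3-6/N$. Use units with $c=1$, and let $\zeta$ be the momentum scale of Lorentz symmetry breaking. This scale stays fixed as $\Lambda\to\infty$.

For a quartic interaction $z_*=3/2$. The Bogoliubov dispersion relation
\begin{equation}
W=m^2+k^2+k^4/\zeta^2,\qquad m>0,
\end{equation}
has $z=2$. It therefore yields a unitary, non-Gaussian, continuum $\no{\phi^4}$ theory in infinite 3+1 dimensional spacetime, at every positive coupling and with no further counterterm. By contrast, scaling limits of the nearest-neighbour lattice $\phi^4$ model in four dimensions are Gaussian~\cite{ADC}.

For a sextic interaction $z_*=2$. The Bogoliubov relation now sits exactly at the threshold, and by (\ref{E:diverge}) normal ordering fails at every positive coupling. It fails for all higher degrees as well. (This does not exclude a construction with additional counterterms.) On the other hand
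\begin{equation}
W=m^2+k^2+k^4/\zeta^2+k^6/\zeta^4
\end{equation}
has $z=3$ and works for every $N$. More generally, Visser's value $z=d$ is exactly the smallest exponent that works for all stable polynomials at once.

\section{What was known?}
\label{S:earlier}

The work on the finiteness of Lorentz-violating scalar fields of which I am aware rests on power counting and on renormalization group approximations~\cite{Anselmi,Visser,Iengo,Fujimori}. The number $z_*$ is easily extracted from the formulae of Anselmi and Halat, as in section~\ref{S:degree}. What is new here is that it is the exact threshold of the full theory, at all couplings and uniformly in the volume.

On the constructive side, $d=z=1$ is the classical $P(\phi)_2$ model~\cite{GJ}, and Nelson's finite-volume argument carries over to other logarithmically correlated fields. Albeverio and Yoshida have described a reflection positive field in four dimensions, built from a modified product~\cite{AY}. The closest results concern isotropic covariances such as $(1-\Delta)^{-\alpha}$.

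Nagoji gave normalizability criteria for general polynomials on a torus, in the range where the normal-ordered interaction is itself a well-defined random variable~\cite{Nagoji}. In the present notation that range is $2Na<D$, or $z>d(N-1)/(N+1)$, which is strictly smaller than $z>z_*$. Liu, Tzvetkov and Wang covered the analogue of the whole range $z>z_*$ for the quartic interaction on the three-dimensional torus, and there they obtained convergence without subsequences~\cite{LTW}.

In infinite volume, Gubinelli and Hofmanov\'a~\cite{GH} and Duch, Gubinelli and Rinaldi~\cite{DGR} treat quartic models in three Euclidean dimensions. With mass counterterms they reach more singular regimes than the one considered here. However, as explained in~\cite{DGR}, isotropic models in four dimensions would need more than two derivatives. This destroys both reflection positivity and the maximum principle on which that paper relies. Adding only spatial derivatives preserves reflection positivity, and section~\ref{S:enough} needs no maximum principle.

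Several ingredients of the proofs are borrowed. Subtracting the leading singular drift follows~\cite{BG1}. Testing the drift equation against a weighted copy of the drift was done for two-dimensional models in~\cite{BG2}. Deducing non-Gaussianity from light tails follows~\cite{HS,DGR}. Section~\ref{S:little} combines Stein's characterization of the Gaussian law~\cite{Stein} with an inequality of Cram\'er--Rao type. To my knowledge, the volume-uniform estimate for arbitrary degree and dimension throughout $z>z_*$, and the matching divergence theorem for all $z\leq z_*$, have not appeared before.

\section{Discussion and conclusions}

Lorentz symmetry breaking regulates polynomial scalar field theories beyond perturbation theory, and the amount required is now known exactly. For a stable interaction of degree $N$, at any coupling:
\begin{itemize}
\item Finiteness with normal ordering is equivalent to $z>d\,(1-2/N)$.
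\item Finiteness without normal ordering is equivalent to $z>d$.
\end{itemize}
Above the threshold there is an infinite-volume theory with a Hilbert space and a non-negative Hamiltonian. This substantiates the view, put forward in~\cite{Visser}, that the regulated model is a consistent quantum theory at finite $\zeta$.

Some questions remain open. The limits are taken along subsequences, and I have not proved uniqueness, a mass gap, or non-trivial scattering. At weak coupling, the methods recently used for the fractional two-dimensional model~\cite{DG} may help. The estimates depend on $\zeta$, so they say nothing about the recovery of Lorentz invariance at low energy. Finally, the proof uses the positivity of the highest power in $P$. It does not cover the infinite power series that are allowed formally in~\cite{Visser}, nor the derivative interactions of Ho\v{r}ava gravity, for which another source of stability would be needed.

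\end{document}
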